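\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the comparison formula for residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a morphism of generically exact Hermitian complexes, L\"ark\"ang's
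comparison formula relates the Andersson-Wulcan currents of the two
complexes. We prove the formula, including the existence of all the currents
in it, without the calculus of pseudomeromorphic currents. Besides
Hironaka's principalization theorem, the proof needs only Cramer's rule and
a bound for averages over a torus. The same bound gives the transformation
law for Cohen-Macaulay ideals.
\end{abstract}

\maketitle

\section{Introduction}

Residue currents represent ideals of holomorphic functions by analytic
objects. For a complete intersection one has the product of Coleff and
Herrera, \cite{CH}, and the transformation law, \cite{DS}, tells how two such
products are related when one ideal contains the other. Andersson and Wulcan,
\cite{AW1}, attached a current to every generically exact Hermitian complex,
and L\"ark\"ang, \cite{Lar}, found the corresponding extension of the
transformation law. It has been used, for instance, to express fundamental
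cycles by residue currents, \cite{LW}. In this article we give a short
self-contained proof of his formula.

\subsection{The comparison formula}

Let $X$ be a neighborhood of $0\in\Cn$, which we shrink when needed. A
generically exact Hermitian complex $(E,\varphi)$ on $X$ determines an
$\End E$-valued form $u^E$, which is smooth where the complex is pointwise
exact. This form and the operator $\nabla$ below are defined in
Section~\ref{sec:aw}. A \emph{cut-off function} is a smooth function
$\chi:[0,\infty)\to\R$ that equals $0$ near $0$ and $1$ near $\infty$. For a
tuple $h\not\equiv0$ of holomorphic functions, with zero set $Z(h)$, we write
\[
  \chi_\epsilon=\chi(|h|^2/\epsilon).
\]
All limits in $\epsilon$ are taken as $\epsilon\to0^+$.

\begin{thm}[L\"ark\"ang]\label{thm:main}
Let $a:(F,\psi)\to(E,\varphi)$ be a morphism of generically exact Hermitian
complexes, and suppose that both are pointwise exact outside $Z(h)$. Then
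\[
  R^E=\lim\dbar\chi_\epsilon\wedge u^E,\qquad
  R^F=\lim\dbar\chi_\epsilon\wedge u^F,\qquad
  M=\lim\dbar\chi_\epsilon\wedge u^Eau^F
\]
exist as currents, they do not depend on $h$ or $\chi$, and
\begin{equation}\label{eq:main}
  R^Ea-aR^F=\nabla M.
\end{equation}
\end{thm}

This is \cite[Theorem~3.2]{Lar}. There $M$ is written as a residue
$R(U^EaU^F)$, and we check in Section~\ref{ssec:M} that it is the same current.
The formulation for two ideals, \cite[Theorem~1.2]{Lar}, is
Corollary~\ref{cor:ideals} below.

\subsection{Earlier proofs}

The algebra behind \eqref{eq:main} is the identity
$\nabla(u^Eau^F)=au^F-u^Ea$. The difficulty is to make sense of it across the
singularities. In \cite{Lar} this takes few lines, because the following
results are quoted.
\begin{enumerate}
\item The forms $u^E$ and $u^F$ extend as almost semi-meromorphic currents,
  \cite{AW1,AS}.
\item Such extensions are unique and can be multiplied. This is derived from
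  the restriction operators and the dimension principle for pseudomeromorphic
  currents, \cite{AW2,AW3}.
\item The $\dbar$ of such a current is the sum of an almost semi-meromorphic
  current and a residue, \cite[Section~4.1]{AW3}.
\item Restrictions, and hence residues, can be computed with cut-off
  functions, \cite[Lemma~2.6]{AW3}.
\end{enumerate}
The versions for twisting cochains, \cite[Theorem~5.1]{Joh}, and for cohesive
modules, \cite[Theorem~6.1]{Wei}, are built on the same calculus.

The delicate point in (4) is that after principalization $|h|^2$ is a monomial
$|z^b|^2$ only up to a smooth weight $v>0$. In \cite[Lemma~6]{LS}, on which (4)
rests, the weight is removed by a non-holomorphic change of variables. The
limit is then identified with an analytic continuation by means of
\cite[Lemma~2]{BS}, which uses a Taylor-type decomposition of the test form.
See also \cite[Appendix~B]{WY} for weighted cut-offs. In \cite{AW3} there is a
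reference to a more direct proof of (4) in a book manuscript, with which we
have not compared our argument.

\subsection{The present proof}

We use none of (1)--(4). The main observation, Lemma~\ref{lma:average}, is that
the weight need not be removed. The number $s=|z^b|^2/\epsilon$ is constant on
each orbit of the torus, so when one averages over an orbit, $\chi(sv)$ can be
treated as part of the test function. The averages are then uniformly bounded,
and dominated convergence gives the limit together with its independence of
$b$, $v$ and $\chi$. Products are taken of smooth forms only, and no change of
variables or analytic continuation is needed.

The other ingredients are not new. The identity for $\nabla(u^Eau^F)$ is
L\"ark\"ang's, who traces the idea to \cite{And1,AW1}. As far as we recall, the
2012 preprint of \cite{Lar} also applies it before passing to the limit, with
$|h|^{2\lambda}$ in place of $\chi_\epsilon$. The conclusion of
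Lemma~\ref{lma:inverse} is from \cite[Lemma~4.1]{And2} and \cite{AW1}, where
it is obtained by exterior algebra. We read it off from MacDuffee's formula for
the Moore-Penrose inverse, see \cite[Chapter~1]{BG}. That angular integration
kills Taylor terms of low order is the classical reason why principal values
exist, cf.\ \cite{HL}. Like the earlier proofs, ours depends on Hironaka's
theorem, and this is the only deep result used for Theorem~\ref{thm:main}.

\section{Andersson-Wulcan forms and principalization}\label{sec:aw}

A \emph{Hermitian complex} $(E,\varphi)$ is a finite complex
$0\to E_N\to\dots\to E_0\to0$ of trivial holomorphic vector bundles with
smooth Hermitian metrics and holomorphic maps $\varphi_k:E_k\to E_{k-1}$. It is
\emph{generically exact} if it is pointwise exact outside a proper analytic
subset. A morphism $a:(F,\psi)\to(E,\varphi)$ consists of holomorphic maps
$a_k:F_k\to E_k$ with $\varphi a=a\psi$.

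\subsection{The superstructure}

We regard all our forms and currents as $\End(E\oplus F)$-valued. Their degree
is the sum of the form degree and the degree of the endomorphism, and they are
multiplied with the usual sign rule. With $\delta=\varphi\oplus\psi$, let
\[
  \nabla\alpha=\delta\alpha-(-1)^{\deg\alpha}\alpha\delta-\dbar\alpha .
\]
This is the operator $\nabla_{\End}$ of \cite{Lar}. It is an odd derivation,
it is continuous on currents, and $\nabla^2=0$. Note that $\nabla a=0$, and
that $\nabla=-\dbar$ on scalar forms.

\subsection{The form $u^E$}

The \emph{minimal inverse} of a linear map $g$ between Hermitian spaces is the
map that inverts $g:(\ker g)^\perp\to\im g$ and vanishes on $(\im g)^\perp$.
Let $\sigma_k=\sigma^E_k$ be the minimal inverse of $\varphi_k$. It is smooth
where $\varphi_k$ has its generic rank. Put $\sigma=\sum\sigma_k$. Where $E$ is
pointwise exact, $\varphi\sigma+\sigma\varphi=\Id_E$, so
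$\nabla\sigma=\Id_E-\dbar\sigma$. This even form is $\nabla$-closed, and it is
invertible since $\dbar\sigma$ is nilpotent. Following \cite{AW1}, we let
\[
  u^E=\sigma(\nabla\sigma)^{-1}=\sum_{j\ge0}\sigma(\dbar\sigma)^j .
\]
Then $u^E$ is odd and $\nabla u^E=\Id_E$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
  \nabla(u^Eau^F)=au^F-u^Ea
\end{equation}
where both complexes are pointwise exact.

\subsection{Principalization}

By a \emph{modification} we mean a proper holomorphic map of complex manifolds
that is biholomorphic outside nowhere dense analytic subsets.

\begin{thm}[Hironaka, \cite{Hir}; see also \cite{BM}]\label{thm:hir}
Let $\I$ be a coherent ideal sheaf with nowhere dense zero set on a complex
manifold $Y$, and let $K\subseteq Y$ be compact. After replacing $Y$ by a
neighborhood of $K$, there is a modification $Y'\to Y$ such that, near each
point of $Y'$, the pullback of $\I$ is generated by a monomial in suitable
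coordinates centered at that point.
\end{thm}

We apply this to products $\I=\I_1\cdots\I_s$ of ideals with given generators.
In a local ring of $Y'$, some product $g_1\cdots g_s$ of pulled back generators
generates the pullback of $\I$. Cancelling the other factors, we see that $g_j$
divides all generators of $\I_j$. Moreover $g_j$ divides a monomial, so it is a
monomial times a unit.

\section{Proof of the comparison formula}\label{sec:proof}

\subsection{Two lemmas}

The first lemma shows that after principalization the minimal inverses have
holomorphic denominators.

\begin{lma}\label{lma:inverse}
Let $g$ be a holomorphic matrix of generic rank $r$, and let $\sigma$ be its
minimal inverse with respect to smooth Hermitian metrics. If one $r\times r$
minor $\Delta$ divides all the others, then $\Delta\sigma$ extends smoothly
across $Z(\Delta)$.
\end{lma}

\begin{proof}
Write $\Delta=\det D$, and let $B$ and $C$ consist of the $r$ columns and the
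$r$ rows of $g$ that meet in $D$. By Cramer's rule, $P=BD^{-1}$ and $Q=D^{-1}C$
are holomorphic. Each contains an identity block, so $P$ is injective and $Q$
is surjective at every point. Where $\Delta\ne0$, the columns of $B$ span
$\im g$, so $g=BQ=PDQ$, and
\[
  \sigma=Q^*(QQ^*)^{-1}D^{-1}(P^*P)^{-1}P^* .
\]
Indeed, the right-hand side vanishes on $\ker P^*=(\im g)^\perp$, takes values
in $\im Q^*=(\ker g)^\perp$, and is a right inverse of $g$ on $\im P=\im g$.
All factors except $D^{-1}$ are smooth, and $\Delta D^{-1}$ is holomorphic.
\end{proof}

The second lemma contains all the analysis. Let $\T=\{|t_1|=\dots=|t_n|=1\}$
act on $\Cn$ by coordinatewise multiplication. Let $dt$ be its normalized Haar
measure, and let $dV$ be Lebesgue measure on $\Cn$. Fix $m\in\N^n$. For a test
function $\phi$ and $z_1\cdots z_n\neq0$, put
\[
  \phi^\sharp(z)=\int_{\T}\frac{\phi(tz)}{(tz)^m}\,dt .
\]

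\begin{lma}\label{lma:average}
We have $|\phi^\sharp|\le C_m\|\phi\|_{C^{|m|}}$. Thus
$\Lambda(\phi)=\int\phi^\sharp\,dV$ defines a distribution, and
$\Lambda(\phi)=\int\phi z^{-m}dV$ whenever $\phi z^{-m}$ is integrable. If
$b\in\N^n$, $v$ is smooth and positive near $\supp\phi$, and $\chi$ is a
cut-off function, then
\begin{equation}\label{eq:average}
  \lim\Lambda\big(\chi(v|z^b|^2/\epsilon)\phi\big)=\Lambda(\phi).
\end{equation}
\end{lma}

\begin{proof}
With $r_j=|z_j|$ we have $\phi^\sharp(z)=G(r)/r^m$, where
$G(r)=\int_\T\phi(tr)t^{-m}dt$ is smooth on $\R^n$. The derivative
\[
  \partial_{r_j}^k\big(\phi(tr)\big)
  =\big((t_j\partial_{z_j}+\bar t_j\partial_{\bar z_j})^k\phi\big)(tr)
\]
is, when $r_j=0$, a trigonometric polynomial of degree at most $k$ in $t_j$.
Hence $\partial_{r_j}^kG=0$ on $\{r_j=0\}$ for $k<m_j$. Taylor's formula in one
variable at a time gives $|G(r)|\le r^m\sup|\partial_r^mG|$, which is the
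asserted bound. The formula for integrable $\phi z^{-m}$ holds since $dV$ is
$\T$-invariant.

For $s\ge0$, let $\phi_s=\chi(sv)\phi$. There is an $s_0$ such that
$\phi_s=\phi$ for $s\ge s_0$, so the family $(\phi_s)_{s\geq0}$ is bounded in
$C^{|m|}$. Since $|z^b|$ is constant on the orbits of $\T$,
\[
  \big(\chi(v|z^b|^2/\epsilon)\phi\big)^\sharp(z)=(\phi_s)^\sharp(z)
  \quad\text{with } s=|z^b|^2/\epsilon .
\]
The right-hand side is bounded uniformly in $z$ and $\epsilon$, it vanishes
outside a fixed polydisc, and it equals $\phi^\sharp(z)$ as soon as
$\epsilon\le|z^b|^2/s_0$. Now \eqref{eq:average} follows by dominated
convergence.
\end{proof}

\subsection{Passing to the limit}

Let $\alpha$ be a smooth form outside a proper analytic subset of $X$. We say
that $\alpha$ has \emph{holomorphic poles} if there is a modification
$\pi:X'\to X$ such that generically $\pi^*\alpha=\omega/f$. Here $f\not\equiv0$
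is a holomorphic section of a Hermitian line bundle, and $\omega$ is a smooth
form on $X'$ with values in that bundle. In this case $\dbar\alpha$ has
holomorphic poles too, since $\pi^*\dbar\alpha=\dbar\omega/f$.

\begin{prop}\label{prop:limit}
If $\alpha$ has holomorphic poles, then there is a unique current $[\alpha]$
such that
\begin{enumerate}
\item[(i)] $[\alpha]=\alpha$ on every open set to which $\alpha$ extends
  smoothly;
\item[(ii)] $\chi_\epsilon[\alpha]\to[\alpha]$ for every tuple $h\not\equiv0$
  and every cut-off function $\chi$.
\end{enumerate}
In particular, $\chi_\epsilon\alpha\to[\alpha]$ if $\alpha$ is smooth outside
$Z(h)$.
\end{prop}

\begin{proof}
The last statement follows from (i) and (ii), and it implies uniqueness. For
the existence, fix a cut-off function $\chi_0$, and for a test form $\xi$ put
\begin{equation}\label{eq:def}
  \langle[\alpha],\xi\rangle=\lim\int_{X'}\chi_0(|f|^2/\epsilon)\,
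  \frac{\omega}{f}\wedge\pi^*\xi .
\end{equation}
We show that the limit exists and has the required properties.

Given $h$, apply Theorem~\ref{thm:hir} near $\pi^{-1}(0)$ to the product of the
ideals generated by $f$ and by $\pi^*h$. Let $\Pi:X''\to X$ be the composed
modification. Then $X''$ is covered by charts in which $f$ is a unit times a
monomial $z^m$, and $|\Pi^*h|^2=v|z^b|^2$ with $v$ smooth and positive. Take a
locally finite partition of unity $(\rho_\nu)$ with compact supports in such
charts, and define test functions $\phi_\nu$ by
\[
  \rho_\nu\,\Pi^*(\alpha\wedge\xi)=\phi_\nu\,z^{-m}\,dV .
\]
They depend linearly and continuously on $\xi$, and only finitely many are
nonzero since $\Pi$ is proper. In each chart $|f|^2$ is $|z^m|^2$ times a
smooth positive function. So by Lemma~\ref{lma:average} the limit
\eqref{eq:def} exists, and
\begin{equation}\label{eq:sum}
  \langle[\alpha],\xi\rangle=\sum_\nu\Lambda_\nu(\phi_\nu),
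\end{equation}
where $\Lambda_\nu$ is the distribution $\Lambda$ of the $\nu$th chart. Hence
$[\alpha]$ is a current.

If $\alpha$ is smooth near $\supp\xi$, then \eqref{eq:def} equals
$\int\alpha\wedge\xi$ by dominated convergence, which is (i). Replacing $\xi$
by $\chi_\epsilon\xi$ multiplies $\phi_\nu$ by $\chi(v|z^b|^2/\epsilon)$, so
(ii) follows from \eqref{eq:average} and \eqref{eq:sum}.
\end{proof}

Put $R(\alpha)=\dbar[\alpha]-[\dbar\alpha]$. If $\alpha$ is smooth outside
$Z(h)$, then
\begin{equation}\label{eq:res}
  \dbar\chi_\epsilon\wedge\alpha
  =\dbar(\chi_\epsilon\alpha)-\chi_\epsilon\dbar\alpha\longrightarrow R(\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the maps $\varphi_k$ and $\psi_k$, take the ideal generated by the
minors whose size is the generic rank. Let $\pi$ be given by
Theorem~\ref{thm:hir} for the product of these ideals, and let $f$ be a section
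of a line bundle that generates the pullback of the product. By
Lemma~\ref{lma:inverse}, all $f\pi^*\sigma^E_k$ and $f\pi^*\sigma^F_k$ are
smooth. So every form obtained from $\sigma^E_k$, $\sigma^F_k$ and $a_k$ by
sums, products and $\dbar$ pulls back to a smooth form divided by a power of
$f$. Thus $u^E$, $u^F$ and $u^Eau^F$ have holomorphic poles. By \eqref{eq:res}
the three limits exist and are independent of $h$ and $\chi$.

Finally, \eqref{eq:leibniz} gives the following equality of smooth forms on
$X$:
\[
  \nabla(\dbar\chi_\epsilon\wedge u^Eau^F)
  =-\dbar\chi_\epsilon\wedge(au^F-u^Ea)
  =(\dbar\chi_\epsilon\wedge u^E)\,a-a\,(\dbar\chi_\epsilon\wedge u^F).
\]
Letting $\epsilon\to0^+$, we obtain \eqref{eq:main}.
\end{proof}

The statement of Theorem~\ref{thm:main} is local, so it holds also for
complexes of Hermitian vector bundles on a complex manifold.

\subsection{The current $M$}\label{ssec:M}

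We now check that our currents are the ones in \cite{Lar}. An almost
semi-meromorphic current is by definition the push-forward $A$ of a principal
value $\omega/f$ under a modification, that is, a current given by the
right-hand side of \eqref{eq:def}. If $A$ agrees generically with a form
$\alpha$, then $\pi^*\alpha=\omega/f$ generically, so $A=[\alpha]$ by
Proposition~\ref{prop:limit}. The almost semi-meromorphic currents $U^E$, $U^F$
and $U^EaU^F$ of \cite{Lar} are therefore $[u^E]$, $[u^F]$ and $[u^Eau^F]$.

The residue of $A$ is defined in \cite{Lar} as
$\dbar A-\lim\chi_\epsilon\dbar A$, where now $Z(h)$ is the smallest analytic
set outside which $A$ is smooth. For this $h$ we have
$\chi_\epsilon\dbar A=\chi_\epsilon\dbar\alpha\to[\dbar\alpha]$, so the residue
of $A$ is $R(\alpha)$. Hence
\[
  R^E=R(U^E),\qquad R^F=R(U^F),\qquad M=R(U^EaU^F).
\]
Passing to the limit in
$\nabla(\chi_\epsilon u^E)=\chi_\epsilon\Id_E-\dbar\chi_\epsilon\wedge u^E$
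also gives $R^E=\Id_E-\nabla U^E$, as in \cite{AW1}.

\section{Hermitian resolutions and the transformation law}

The proof of the comparison formula is complete. For its applications one also
wants certain components of $M$ to vanish, and we show that
Lemma~\ref{lma:average} suffices for this too. The next lemma is a special case
of the dimension principle of \cite{AW2}. The degree argument in its proof is
the standard one, cf.\ \cite{PTY,And1,BS}.

\begin{lma}\label{lma:dim}
Let $\alpha$ be a $(0,q-1)$-form with holomorphic poles. If $R(\alpha)$ is
supported in an analytic set $W$ with $\codim W>q$, then $R(\alpha)=0$.
\end{lma}

\begin{proof}
Choose $h$ with $Z(h)=W$. Then $\chi_\epsilon R(\alpha)=0$, so by
Proposition~\ref{prop:limit},
\[
  \dbar\chi_\epsilon\wedge[\alpha]
  =\dbar(\chi_\epsilon[\alpha])-\chi_\epsilon[\dbar\alpha]\longrightarrow R(\alpha).
\]
In the charts used for \eqref{eq:sum},
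\[
  \Pi^*\dbar\chi_\epsilon=\tilde\chi(v|z^b|^2/\epsilon)\,\theta,\qquad
  \tilde\chi(t)=t\chi'(t),\qquad
  \theta=\frac{\dbar v}{v}+\sum_jb_j\frac{d\bar z_j}{\bar z_j}.
\]
If $b_j>0$, then $\Pi$ maps $\{z_j=0\}$ into $W$, and $\dim W<n-q$. So for any
holomorphic $(n-q)$-form $\eta$ on $X$, the pullback of $\eta$ to $\{z_j=0\}$
vanishes. This means that $z_j$ divides $dz_j\wedge\Pi^*\eta$. Taking
conjugates, we see that $\theta\wedge\Pi^*\xi$ is smooth for each test form
$\xi$ of bidegree $(n,n-q)$. By \eqref{eq:sum},
$\langle\dbar\chi_\epsilon\wedge[\alpha],\xi\rangle$ is then a finite sum of
terms $\Lambda(\tilde\chi(v|z^b|^2/\epsilon)\phi)$ with $\phi$ independent of
$\epsilon$. These tend to $0$ by \eqref{eq:average}, since $\tilde\chi$ is the
difference of the cut-off functions $\chi+\tilde\chi$ and $\chi$.
\end{proof}

\begin{cor}[{\cite[Theorem~1.2]{Lar}}]\label{cor:ideals}
Let $0\neq\I\subseteq\J$ be ideals in $\Ok=\Ok_{\Cn,0}$. Let $(F,\psi)$ and
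$(E,\varphi)$ be Hermitian free resolutions of $\Ok/\I$ and $\Ok/\J$, and let
$a$ be a morphism that extends $\Ok/\I\to\Ok/\J$. Then $R^E$ vanishes on
$E_\ell$, and $R^F$ and $M$ vanish on $F_\ell$, for all $\ell\ge1$. Moreover,
\begin{equation}\label{eq:ideals}
  R^Ea_0-aR^F=(\varphi-\dbar)M .
\end{equation}
\end{cor}

\begin{proof}
Both complexes are pointwise exact outside $Z(\I)\cup Z(\J)$, so
Theorem~\ref{thm:main} applies to any $h\not\equiv0$ that vanishes on this set.
Since $\psi$ is zero on $F_0$, the restriction of \eqref{eq:main} to $F_0$ is
the restriction of \eqref{eq:ideals} to $F_0$. It remains to prove the
vanishing, and we follow the induction in \cite[Theorem~3.1]{AW1} and
\cite[Proposition~3.6]{Lar}.

Let $Z_i$ be the set where $\varphi_i$ or $\psi_i$ has less than generic rank.
The Buchsbaum-Eisenbud theorem, \cite[Theorem~20.9]{Eis}, says that in a finite
free resolution the $i$th map drops rank in codimension at least $i$. Thus
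$\codim Z_i\ge i$. From $\sigma\sigma=0$ we get
$\sigma\,\dbar\sigma=\dbar\sigma\,\sigma$, so $u=\sum_j(\dbar\sigma)^j\sigma$
for both complexes. Hence the restrictions of $u^E$, $u^F$ and $u^Eau^F$ to
degree $\ell$ are sums of products $\gamma_k\cdots\gamma_{\ell+1}$. Here
$\gamma_i$ is $\sigma_i$ or $\dbar\sigma_i$ for one of the complexes, possibly
multiplied by $a$, and $\gamma_{\ell+1}$ has form degree $0$.

Let $\alpha_\ell=\Id$ and $\alpha_i=\gamma_i\alpha_{i-1}$. Clearly
$R(\alpha_\ell)=0$. Suppose that $R(\alpha_{i-1})=0$. Outside $Z_i$ the form
$\gamma_i$ is smooth, so there $R(\alpha_i)=\pm\gamma_iR(\alpha_{i-1})=0$ by
\eqref{eq:res}. The bidegree of $R(\alpha_i)$ is $(0,q)$ with
$q\le i-\ell<\codim Z_i$. Thus $R(\alpha_i)=0$ by Lemma~\ref{lma:dim}.
\end{proof}

We end with the transformation law, \cite[Theorems~1.3 and~4.1]{Lar}. A
subscript $k$ denotes the component that maps degree $0$ to degree $k$.

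\begin{cor}
In Theorem~\ref{thm:main}, assume that $E$ has length $p$ and that both
complexes are pointwise exact outside an analytic set of codimension at least
$p$. Then $R^E_pa_0=a_pR^F_p$. This applies in particular to resolutions of
length $p$ of $\Ok/\I$ and $\Ok/\J$, where $\I\subseteq\J$ are Cohen-Macaulay
ideals of codimension $p$.
\end{cor}

\begin{proof}
Since $E_{p+1}=0$, \eqref{eq:main} gives $R^E_pa_0-a_pR^F_p=-\dbar M_p$. The
residue $M_p$ has bidegree $(0,p-1)$ and is supported in codimension at least
$p$, so it vanishes by Lemma~\ref{lma:dim}.
\end{proof}

\end{document}
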